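\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Exact forms and curves that do not move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\P{\text{\bf P}}
\def\F{\text{\bf F}}
\def\Fb{\overline{\F}}
\def\qed{\ QED }
\def\divi{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

A multiple of a curve $C$ on a smooth projective surface moves in its
linear system exactly when the complement of $C$ carries a nonconstant
regular function. When $C^2=0$, the easy way to exclude such functions is
to give $C$ a normal bundle of infinite order. Over $\Fb_p$ this is
impossible, because all line bundles of degree zero on a curve are
torsion. Totaro nevertheless found, for each prime $p$, a curve of genus 2
with $C^2=0$ on a smooth surface over $\Fb_p$, no multiple of which moves
\cite[Theorem 6.1]{Totaro}. The line bundle $O(C)$ is then nef without
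being semi-ample, which settled questions of Keel
\cite[Question 0.8.2]{Keel} and Mumford \cite[p.~336]{Mumford}.

This paper gives a short proof of Totaro's theorem (Theorem \ref{main}).
The idea is to differentiate. Suppose that the normal bundle has order
$p$, and that $f$ is a function with poles only along $C$ which is not a
$p$th power. Whatever the order of the pole, the leading term of $df$ is a
regular 1-form on $C$ with two properties (Theorem \ref{criterion}). For a
suitable curve, one property confines the zeros of the form to a finite
set that does not depend on the surface. We then choose the surface so
that the other property forces a zero outside that set.

The original proof goes by induction through the Picard groups of the
thickenings $p^rC$. Its first obstruction is identified by Illusie's
deformation theory and shown to be nonzero by Castelnuovo's theorem, and a
degeneration to a nodal curve and a monodromy theorem supply the other
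hypotheses. Later work on these surfaces, by Langer
\cite{LangerNef,LangerSurvey} and Du \cite{Du}, takes that argument as
input, and I know of no other proof. None of those steps occurs here. We
use only Riemann-Roch and other basic facts about curves. On the other
hand, we do not recover Totaro's general criterion for singular divisors
\cite[Theorem 5.1]{Totaro}, which the examples do not need.

Several ideas are borrowed. The shape of the example, a curve of bidegree
$(2,3)$ in $\P^1\times\P^1$ blown up 12 times so that its normal bundle
has order $p$, is Totaro's. So is the insight that the tangent bundle of
the surface along $C$ is what should be controlled. Lemma \ref{curve} is
an explicit substitute, in Serre dual form, for his lemma on the Frobenius
map of a general curve \cite[Lemma 6.4]{Totaro}. Tong studied that
condition in terms of Raynaud's theta divisor \cite[section 4.2]{Tong}.
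The use of a $(p-1)/2$th power in Lemma \ref{curve} follows the classical
computation of the Hasse invariant. Finally, improving a function by $p$th
powers and then taking the leading term of its differential is a standard
device in ramification theory, as in Kato's refined Swan conductor
\cite{Kato}.

\section{Notation}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Curves and surfaces are smooth, projective and connected. For a curve $C$
in a surface $M$, a regular 1-form on $C$ {\it lifts }if it is in the
image of
$$H^0(C,\Omega^1_M|_C)\to H^0(C,K_C).$$

A rational function $f$ on a variety has $df=0$ if and only if it is a
$p$th power. A rational 1-form on a curve $C$ is {\it exact }if it equals
$dg$ for some $g\in k(C)$. Exact forms have no residues, and they form a
vector space over $k(C)^p$. If $u\in k(C)$ is not a $p$th power, then
$$du/u \text{ is not exact.}$$
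Indeed, $1,u,\ldots,u^{p-1}$ is a basis of $k(C)$ over $k(C)^p$. So the
exact forms are spanned over $k(C)^p$ by $du,u\,du,\ldots,u^{p-2}du$,
whereas $du/u=u^{-p}\cdot u^{p-1}du$.

Suppose that $\divi(u)=p\Delta$ for a divisor $\Delta$ on $C$. Then $u$ is
locally a unit times a $p$th power, and so $du/u$ is regular. The line
bundle $O(\Delta)$ is trivial if $u$ is a $p$th power, and it has order
$p$ otherwise.

\section{The 1-form attached to a moving curve}

The following result treats all multiples of a curve at once.

\begin{theorem}
\label{criterion}
Let $C$ be a curve in a surface $M$ whose normal bundle $N$ has order $p$.
Write $N\cong O(\Delta)$ and $p\Delta=\divi(u)$. If some positive multiple
of $C$ moves in its linear system, then there is a nonzero regular 1-form
$\alpha$ on $C$ such that $\alpha$ lifts and $u^j\alpha$ is exact for some
$j\in\{0,\ldots,p-1\}$.
\end{theorem}

{\bf Proof. }There is a nonconstant rational function $f$ on $M$ which is
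regular outside $C$. Take one with the smallest order of pole along $C$.
Then $f$ is not a $p$th power, and so $df\neq 0$.

The local ring of $M$ at the generic point of $C$ is a discrete valuation
ring with residue field $k(C)$. A uniformizer $z$ gives a rational section
of $O(-C)|_C=N^{-1}$. Multiplying $z$ by a unit, we can arrange for this
section to have divisor $-\Delta$. Then $uz^p$ is a trivialization of
$N^{-p}$ on all of $C$.

For any $g\in k(M)$, write $f-g^p=z^nh$, where $n$ is an integer and $h$
is a unit of the valuation ring. We have
$$df=nz^{n-1}h\,dz+z^n\,dh.$$
Thus $n-1$ is at most the order of vanishing of $df$ along $C$, and so we
can choose $g$ to make $n$ as large as possible. Note that $df$ is regular
outside $C$.

Suppose that $p$ does not divide $n$. By the formula, $df$ is a global
section of $\Omega^1_M(-(n-1)C)$ whose restriction to $C$ is
$nz^{n-1}h\,dz$. This restriction is nonzero, and it lies in the conormal
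subbundle
$$N^{-1}\otimes N^{-(n-1)}\subset \Omega^1_M|_C\otimes N^{-(n-1)}.$$
That is impossible, since $N^{-n}$ is a nontrivial line bundle of degree
zero.

So $n=pj$ for an integer $j$, and $df=z^{pj}dh$ is a global section of
$\Omega^1_M(-pjC)$. Restrict it to $C$ and divide by the trivialization
$(uz^p)^j$. The result is a global section of $\Omega^1_M|_C$, with image
$$\alpha=u^{-j}\,d(h|_C)$$
in $H^0(C,K_C)$. Thus $\alpha$ lifts and $u^j\alpha$ is exact. The latter
property depends only on $j$ modulo $p$.

It remains to see that $\alpha\neq 0$. Otherwise $h|_C=(e|_C)^p$ for some
unit $e$ of the valuation ring. Then $f-(g+z^je)^p=z^n(h-e^p)$ vanishes to
order greater than $n$ along $C$, contrary to the choice of $g$. \qed

\section{Curves of genus 2 on rational surfaces}

\begin{theorem}[Totaro]
\label{main}
Let $p$ be any prime, and let $k$ be $\Fb_p$ or any other algebraically
closed field of characteristic $p$. Some smooth projective rational
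surface $M$ over $k$ contains a smooth curve $C$ of genus 2 with $C^2=0$
and
$$h^0(M,O(nC))=1\quad\text{for all }n\geq 0.$$
In particular, $O(C)$ is nef and is not semi-ample.
\end{theorem}

We need one lemma for each of the two properties in Theorem
\ref{criterion}. The first constructs the surface.

\begin{lemma}
\label{surface}
Let $N$ be a nontrivial line bundle of degree zero on a curve $C$ of genus
2. For all but finitely many points $q\in C$, there is an embedding of $C$
in a rational surface $M$, with normal bundle $N$, such that every 1-form
on $C$ that lifts vanishes at $q$.
\end{lemma}

{\bf Proof. }By Riemann-Roch, $K_C\otimes N$ has only one nonzero section
up to scalars. Let $q$ be neither a zero of that section nor a Weierstrass
point. Then Riemann-Roch gives
$$h^0(N^{-1}(q))=h^0(K_C\otimes N(-q))=0.$$
So it suffices to find $M$, with $N_{C/M}\cong N$, together with a map
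$N(-q)\to TM|_C$ whose image in the fiber at $q$ is the tangent line
$T_qC$. Indeed, any section of $\Omega^1_M|_C$ composes with this map to
give a section of $N^{-1}(q)$. That must be zero, and so the given section
kills $T_qC$.

Let $x:C\to\P^1$ have degree 2. Since $h^0(2q)=1$ and $h^0(3q)=2$, there
is a map $t:C\to\P^1$ with polar divisor $3q$. It is separable, because
its degree is prime and $C$ is not rational. As 2 and 3 are coprime,
$(x,t)$ maps $C$ birationally onto a divisor of bidegree $(2,3)$ in
$X=\P^1\times\P^1$. That divisor has arithmetic genus 2, and so $(x,t)$ is
an embedding.

Let $V=x^*T\P^1\subset TX|_C$, the line bundle of degree 4 tangent to the
fibers of the second projection. The map $V\to N_{C/X}$ vanishes exactly
at the ramification points of $t$. So $N_{C/X}=V(R)$ for an effective
divisor $R$ that contains $q$. The line bundle $V\otimes N^{-1}(q)$ has
degree 5 and is therefore basepoint-free. Choose a divisor $A$ in its
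linear system that does not contain $q$. Then
$$V(-A)\cong N(-q),$$
and $D=R-q+A$ is an effective divisor (of degree 12).

Let $M$ be obtained from $X$ by blowing up the points of $D$ one at a
time, with multiplicity, each time on the proper transform of $C$. In
local coordinates $(s,z)$ with $C=\{z=0\}$, one such blow-up is given by
$(s,z')\mapsto (s,sz')$. Along $C$, its derivative sends $\partial_s$ to
$\partial_s$ and $\partial_{z'}$ to $s\,\partial_z$. It follows that
$$N_{C/M}=N_{C/X}(-D)=V(q-A)\cong N,$$
and that $TM|_C$ is the subsheaf of $TX|_C$ consisting of the vector
fields whose normal component lies in $N_{C/X}(-D)$.

The subsheaf $V(-A)$ of $TX|_C$ has normal component
$N_{C/X}(-R-A)=N_{C/M}(-q)$. Hence $V(-A)$ is contained in $TM|_C$, and a
local generator of $V(-A)$ at $q$ has its value in $T_qC\subset T_qM$.
This value is nonzero, since $q\notin A$ implies that its image in $T_qX$
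is nonzero. So $N(-q)\cong V(-A)\subset TM|_C$ is the map we wanted. \qed

\medskip

The second lemma constructs the curve.

\begin{lemma}
\label{curve}
There are a curve $C$ of genus 2 and a function $u\in k(C)$, not a $p$th
power but with divisor divisible by $p$, with the following property. For
each $j\in\{0,\ldots,p-1\}$, there is a regular 1-form $\beta$ on $C$ such
that $u^j\beta$ is not exact.
\end{lemma}

{\bf Proof. }For $p=2$, let $C$ be the curve $y^2+y=u^3+u^{-1}$. This
separable double cover of the $u$-line has different $2P_0+4P_{\infty}$,
where $P_0$ and $P_{\infty}$ are the points over $0$ and $\infty$. So
$\divi(u)=2P_0-2P_{\infty}$ and $\divi(du)=2P_0$, and $C$ has genus 2.
Take $\beta=du/u$ for $j=0$ and $\beta=du$ for $j=1$. In both cases
$u^j\beta$ is a nonzero square times $du/u$, and so it is not exact.

Now let $p$ be odd. Let $E$ be an ordinary elliptic curve $y^2=c(x)$, with
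$c$ a cubic and origin $o$ at infinity. Choose points $P_1,P_2\neq o$
whose difference has order $p$, and let $\divi(u)=pP_1-pP_2$. Then $u$ is
not a $p$th power. The form $\omega=du/u$ on $E$ is regular and nonzero,
and hence it vanishes nowhere.

For each $j\in\{0,\ldots,p-1\}$, at least one of $u^j\omega$ and
$u^jx\omega$ is not exact on $E$. For $j=0$, the first is $du/u$. For
$j\neq 0$, the second has nonzero residue at $o$. Indeed, $x\omega$ has a
double pole at $o$, with residue zero because it has no other pole, while
$u^j$ is regular at $o$ and $d(u^j)=ju^j\omega$ does not vanish there.

Put $m=(p-1)/2$, which is nonzero in $k$. For $a\in k$, consider
\begin{equation}
u^j(x-a)^m\omega=(-a)^m\,u^j\omega+m(-a)^{m-1}\,u^jx\omega+\cdots.
\tag{$*$}
\end{equation}
By the previous paragraph, this is a nonzero polynomial in $a$ with
coefficients in the $k$-vector space of rational 1-forms modulo exact
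forms. It has only finitely many zeros. So we can choose $a$ with
$c(a)\neq 0$ such that none of the $p$ forms $(*)$ is exact on $E$.

Let $C$ be the double cover $w^2=x-a$ of $E$. It is branched exactly at
the two simple zeros of $x-a$, and so it has genus 2. Since the cover is
separable, $u$ is still not a $p$th power on $C$. The form
$\beta=\omega/w$ is regular on $C$, because the zeros of $w$ are simple
and lie at the ramification points, where the pullback of $\omega$
vanishes. Suppose that $u^j\beta=d\varphi$ for some $\varphi\in k(C)$.
Multiplying by $w^p$ gives
$$u^j(x-a)^m\omega=d(w^p\varphi).$$
Averaging over the involution $w\mapsto -w$ shows that $(*)$ is exact on
$E$, a contradiction. \qed

\medskip

{\bf Proof of Theorem \ref{main}. }Take $C$ and $u$ from Lemma
\ref{curve}, and write $\divi(u)=p\Delta$. Then $N=O(\Delta)$ has order
$p$. For $j=0,\ldots,p-1$, the space
$$W_j=\{\alpha\in H^0(C,K_C): u^j\alpha\text{ is exact}\}$$
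is a proper subspace of $H^0(C,K_C)\cong k^2$, and so it has dimension at
most 1. Hence only finitely many points of $C$ are zeros of a nonzero form
in $W_0\cup\cdots\cup W_{p-1}$. Choose a point $q$ outside this finite set
to which Lemma \ref{surface} applies, and let $M$ be the resulting
surface. We have $C^2=\deg N=0$.

If a positive multiple of $C$ moved, Theorem \ref{criterion} would give a
nonzero form in some $W_j$ that lifts. By Lemma \ref{surface} it would
vanish at $q$, contrary to the choice of $q$. So $h^0(M,O(nC))=1$ for all
$n\geq 0$. For $n>0$, every section of $O(nC)$ therefore vanishes on $C$,
and $O(C)$ is not semi-ample. It is nef because $C$ is irreducible and
$C^2=0$. \qed

\end{document}
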